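\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\sv}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Sharp Number of Iterations for Nonparametric Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Cheng showed that early-stopped kernel gradient descent gives a minimax optimal test after $n^{4m/(4m+1)}$ iterations when the eigenvalues decay as $i^{-2m}$, $m>3/2$. We determine how many iterations the testing problem itself requires. For every $m>1/2$, the best squared separation rate after $t$ iterations of any gradient method, in the worst case over kernel matrices with this decay, is
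\[
\max\big\{n^{-\frac{4m}{4m+1}},\ n^{-\frac12}\,t^{-\frac{(m+1)(4m-1)}{4m}}\big\}.
\]
Thus $n^{2m/((m+1)(4m+1))}$ iterations are necessary and sufficient for optimal testing. Gradient descent with explicit step sizes attains this number. We prove that no randomized adaptive algorithm based on kernel matrix--vector products improves it by more than a constant factor. For eigenvalues $\exp(-\beta i^p)$, the sharp number is $(\log n)^{1/p}$, in place of $n(\log n)^{-1/(2p)}$.
\end{abstract}

\noindent{\bf Key Words:} computational limit, early stopping, matrix--vector complexity, minimax optimality, nonparametric testing.

\section{Introduction}
Early stopping makes the running time of an algorithm its regularization parameter; see \cite{rwy,wyw} for estimation in a reproducing kernel Hilbert space (RKHS). Liu and Cheng \cite{lc} brought this idea to testing. Their main theorem bounds the separation rate of a Wald-type test along the gradient descent path, and yields minimax optimal tests for polynomial decay kernels (PDK) and exponential decay kernels (EDK). Their sharpness theorem concerns one statistic and bounded step sizes. It leaves open how soon an optimal test can be obtained by any iterative method.

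In this paper we answer that question. We first show that, for every kernel matrix, the guarantee given in \cite{lc} after $t$ steps is available after at most $2\sqrt t+1$ steps, and after fewer when the eigenvalues decay. We then find the exact order of the best separation rate after $t$ steps for PDK. Finally, we show that the resulting stopping time is sharp among all algorithms that access the kernel matrix through products with vectors. The table lists the numbers of products used for optimal testing.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & PDK of order $m$ & $m=2$ & EDK of order $p$\\
\midrule
Early stopping \cite{lc}, $m>3/2$ & $n^{\frac{4m}{4m+1}}$ & $n^{8/9}$ & $n(\log n)^{-1/(2p)}$\\
Random projection \cite{lsc}, $m>3/2$ & $n^{\frac{2}{4m+1}}$ & $n^{2/9}$ & $(\log n)^{1/p}$\\
This paper (sharp), $m>1/2$ & $n^{\frac{2m}{(m+1)(4m+1)}}$ & $n^{4/27}$ & $(\log n)^{1/p}$\\
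\bottomrule
\end{tabular}
\end{center}
The second row is the smallest earlier count that we know of, and the lower bound in \cite{lsc} is specific to the test proposed there. Tests based on spectral regularization are studied in \cite{mm,slz}, and the cost of optimal two-sample tests in \cite{ck,cps}.

Our step sizes use a classical device: remove the outlying eigenvalues, and treat the rest with a Chebyshev-type polynomial \cite{al}. Its effect on optimization under power law spectra is known \cite{hanke,vy}. The main work here is in the lower bounds. Randomized matrix--vector lower bounds, including recent sharp ones for linear systems, often combine moment matching with a reduction to block Krylov methods \cite{chewi,dem}. That reduction replaces $t$ products by about $t^2$ products, which is too costly when the number of large eigenvalues is limited. We instead control the queries by a matrix polynomial and use potential theory. The conditioning arguments follow the ideas of \cite{bhsw,chewi}. The use of small sets around the eigenvalues is in the spirit of \cite{greenbaum}, and the growth estimate is in the spirit of \cite{benedicks}.

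\section{Background and Problem Formulation}
\subsection{Nonparametric regression in reproducing kernel Hilbert spaces}
We observe $y_i=f(x_i)+\epsilon_i$, $i=1,\dots,n$, with independent standard Gaussian errors. The function $f$ lies in the unit ball of an RKHS with kernel $K$. Other known variances and radii reduce to this case by scaling. We condition on the design and write $\bK=[K(x_i,x_j)/n]$, with eigenvalues $\hmu_1\ge\hmu_2\ge\cdots$ and $\hmu_i=0$ for $i>n$. Then $y=\theta+\epsilon$, where $\theta=(f(x_i))_{i\le n}$ ranges over
\[
\cE(\bK)=\{\sqrt n\,\bK^{1/2}w:\ |w|\le1\},\qquad \|f\|_n^2=|\theta|^2/n .
\]
This ellipsoid increases with $\bK$ in the semidefinite order. The PDK and EDK classes are
\[
\cK_m=\{\bK\succeq0:\hmu_i\le i^{-2m}\text{ for all }i\},\qquad
\cK_{\beta,p}=\{\bK\succeq0:\hmu_i\le e^{-\beta i^p}\text{ for all }i\},
\]
with $m>1/2$, $\beta>0$ and $p\ge1$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\sv_j$ for the $j$th largest singular value.

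\subsection{Iterative algorithms}
Functional gradient descent for the squared loss starts from $\bff_0=0$ and sets
\begin{equation}\label{gd}
\bff_{j+1}=\bff_j-\alpha_j\bK(\bff_j-y).
\end{equation}
Each iteration costs one product with $\bK$. We consider two classes of tests.

A \emph{$t$-step gradient test} is any randomized function of $y,\bK y,\dots,\bK^ty$ and of all the eigenvalues of $\bK$. This covers every statistic of the first $t$ iterates of \eqref{gd} with arbitrary step sizes, as well as momentum and conjugate gradient methods.

A \emph{$t$-product test} sees $y$ and obtains $\bK v_1,\dots,\bK v_t$. Each $v_i$ may depend on $y$, on the earlier answers and on private randomness. The test has no other access to $\bK$, and its other computations are unrestricted.

\subsection{Nonparametric testing}
We test $H_0:f=0$. Fix $\alpha,\varepsilon>0$ with $\alpha+\varepsilon<1$. A test has \emph{radius $d$ at $\bK$} if its size is at most $\alpha$ and its power is at least $1-\varepsilon$ for all $\theta\in\cE(\bK)$ with $|\theta|^2\ge nd^2$. Let $d^{\rm gr}_{n,t}(\cK)$ be the infimum of those $d$ for which some $t$-step gradient test has radius $d$ at every $\bK\in\cK$. Define $d^{\rm mv}_{n,t}(\cK)$ in the same way for $t$-product tests. Put
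\[
(\lambda_n,\,T_n^*)=
\begin{cases}
\big(n^{-4m/(4m+1)},\ n^{2m/((m+1)(4m+1))}\big)&\text{for PDK},\\
\big(n^{-1}(\log n)^{1/(2p)},\ (\log n)^{1/p}\big)&\text{for EDK}.
\end{cases}
\]
Without computational constraints, the squared minimax rate is $\lambda_n$ \cite{ingster,ww}. Constants $c,C$, and those implicit in $\asymp$ and $\lesssim$, may depend on $\alpha,\varepsilon,m,\beta,p$, but not on $n$ or $t$.

\section{Main Results}
\subsection{Stopping rule for nonparametric testing}
For $\lambda>0$, let
\[
s=s(\lambda)=\min\{s\in\mathbb N:\ s\ge2,\ \hmu_{s+1}\le s^2\lambda\}.
\]
Run \eqref{gd} with the step sizes
\begin{equation}\label{steps}
\frac1{\hmu_i}\quad\text{for each $i$ with }\hmu_i>s^2\lambda,
\qquad
\frac1{s^2\lambda\sin^2(j\pi/s)}\quad\text{for }j=1,\dots,s-1,
\end{equation}
in any order, and stop. The number of iterations is $T=T(\lambda)\le2s(\lambda)-1$. Consider
\[
D^{(1)}=y^\top\bff_T/n,\qquad D^{(2)}=|\bff_T|^2/n.
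\]
The second is the Wald-type statistic of \cite{lc}. The null laws of both are determined by the eigenvalues. Let $\phi^{(k)}_\lambda$ reject when $D^{(k)}$ exceeds its null $(1-\alpha)$-quantile.

\subsection{Minimax optimal testing}
Put $\psi_\lambda(x)=\min\{1,x/\lambda\}$ and $\sigma_k(\lambda)=n^{-1}\big(\sum_i\psi_\lambda(\hmu_i)^{2k}\big)^{1/2}$.

\begin{Theorem}\label{power}
For every $n$, every nonzero $\bK\succeq0$, every $\lambda>0$ and $k\in\{1,2\}$, the test $\phi^{(k)}_\lambda$ has radius $d$ at $\bK$, where
\[
d^2=C\big\{\sigma_k(\lambda)+\lambda^{k/(k+1)}\sigma_k(\lambda)^{1/(k+1)}\big\}
\]
and $C$ depends only on $\alpha$ and $\varepsilon$.
\end{Theorem}

In \cite[Theorem 3.3]{lc}, the squared rate after $t$ steps is of order $\lambda+\sigma_2(\lambda)$, where $1/\lambda$ is the total step size and $1/\lambda\le t/\hmu_1$. By the arithmetic--geometric mean inequality, the bound above with $k=2$ is at most of this order. It is reached after $T(\lambda)\le2\sqrt t+1$ steps.

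In the next two corollaries the design is i.i.d.\ from $P_X$, and $K(x,x')=\sum_i\mu_i\phi_i(x)\phi_i(x')$ is the Mercer expansion in $L^2(P_X)$. The eigenfunctions need not be bounded.

\begin{Corollary}[PDK of order $m$]\label{corp}
If $\mu_i\lesssim i^{-2m}$ with $m>1/2$, then $T(\lambda_n)=O_P(T_n^*)$, and both tests $\phi^{(k)}_{\lambda_n}$ have radius $O_P(n^{-2m/(4m+1)})$.
\end{Corollary}

\begin{Corollary}[EDK of order $p$]\label{core}
If $\mu_i\lesssim e^{-\beta i^p}$, then $T(\lambda_n)=O_P(T_n^*)$, and both tests $\phi^{(k)}_{\lambda_n}$ have radius $O_P(n^{-1/2}(\log n)^{1/(4p)})$.
\end{Corollary}

\subsection{Sharpness of the stopping rule}
Define
\[
\Delta_n(t)=\max\big\{n^{-\frac{4m}{4m+1}},\ n^{-\frac12}\,t^{-\frac{(m+1)(4m-1)}{4m}}\big\}.
\]
The two terms are equal at $t=T_n^*$.

\begin{Theorem}\label{grad}
The following hold for all sufficiently large $n$.
\begin{enumerate}
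\item[(a)] (PDK) For all $t\ge1$, $d^{\rm gr}_{n,t}(\cK_m)^2\asymp\Delta_n(t)$.
\item[(b)] (EDK) If $t\ge CT_n^*$, then $d^{\rm gr}_{n,t}(\cK_{\beta,p})^2\asymp\lambda_n$. If $t=o(T_n^*)$, then $d^{\rm gr}_{n,t}(\cK_{\beta,p})^2/\lambda_n\to\infty$.
\end{enumerate}
\end{Theorem}

\section{Sharpness among All Matrix--Vector Algorithms}
A general algorithm can draw random probes, sketch the matrix, build a preconditioner, and combine these adaptively. None of this lowers the order of the required number of products. Nor is knowledge of the eigenvalues needed to attain it.

\begin{Theorem}\label{mv}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] (PDK) For all $t\ge(\log n)^{m+1}$, $d^{\rm mv}_{n,t}(\cK_m)^2\asymp\Delta_n(t)$. The upper bound holds for all $t\ge1$.
\item[(b)] (EDK) If $t\ge CT_n^*$, then $d^{\rm mv}_{n,t}(\cK_{\beta,p})^2\asymp\lambda_n$. If $t=o(T_n^*)$, then $d^{\rm mv}_{n,t}(\cK_{\beta,p})^2/\lambda_n\to\infty$.
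\end{enumerate}
\end{Theorem}

The radii are nonincreasing in $t$. Hence, for both kernel classes and both classes of tests, the minimax rate is attainable if and only if $t\gtrsim T_n^*$.

\section{Discussion}
The lower bounds are worst-case statements over an eigenvalue class. They are not claimed for a particular Sobolev kernel and design. Some such qualification is necessary: a matrix with $\hmu_i\asymp i^{-2m}$ may have only $O(\log n)$ distinct eigenvalues, and then every spectral filter can be applied in $O(\log n)$ steps. Algorithms that read individual entries of $\bK$ are outside our model. All iteration counts assume exact arithmetic, and we do not address the numerical stability of the long steps \eqref{steps}. Finally, for $t<(\log n)^{m+1}$, Theorem~\ref{mv} and monotonicity determine $d^{\rm mv}_{n,t}(\cK_m)^2$ as $n^{-1/2}$ only up to a power of $\log n$.

\section{Proof}
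The auxiliary lemmas are stated and proved in Section~\ref{aux}. Throughout, $\omega=(1-\alpha-\varepsilon)/5$, and TV denotes total variation distance.

\subsection{Proof of Theorem \ref{power}}
The Fej\'er polynomial
\begin{equation}\label{fejer}
F(x)=\prod_{j=1}^{s-1}\Big(1-\frac{x}{s^2\lambda\sin^2(j\pi/s)}\Big)
\quad\text{satisfies}\quad
F(s^2\lambda\sin^2\varphi)=\Big(\frac{\sin s\varphi}{s\sin\varphi}\Big)^2,
\end{equation}
as one sees by comparing zeros. By \eqref{gd}, $\bff_T=P(\bK)y$ with $P(x)=1-F(x)\prod_{\hmu_i>s^2\lambda}(1-x/\hmu_i)$. We claim that
\begin{equation}\label{filter}
\pi^{-2}\psi_\lambda\le P\le\psi_\lambda\quad\text{on the spectrum of }\bK .
\end{equation}
The proof uses only $s\ge2$ and $\hmu_{s+1}\le s^2\lambda$.

At eigenvalues above $s^2\lambda$, both $P$ and $\psi_\lambda$ equal one. On $[0,s^2\lambda]$ we have $0\le F(x)\le\min\{1,\lambda/x\}$, so $0\le P\le1$, and $P\ge3/4$ if $x\ge4\lambda$. The smallest zero of $F$ lies in $[4\lambda,\pi^2\lambda]$. Thus for $x\le4\lambda$ all the linear factors lie in $[0,1]$, and
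\[
\frac{x}{\pi^2\lambda}\le P(x)\le\frac{x}{s^2\lambda}\Big(s+\sum_{j=1}^{s-1}\sin^{-2}\frac{j\pi}s\Big)
=\frac{x}{s^2\lambda}\Big(s+\frac{s^2-1}3\Big)\le\frac x\lambda .
\]
This proves \eqref{filter}.

Let $\theta\in\cE(\bK)$ and $|\theta|^2=nr^2>0$. In the eigenbasis, $\sum_{\hmu_i>0}\theta_i^2/\hmu_i\le n$. Since $1/\psi_\lambda(x)\le1+\lambda/x$, Jensen's inequality with weights $\theta_i^2/|\theta|^2$ gives
\begin{equation}\label{signal}
\theta^\top\psi_\lambda(\bK)^k\theta\ge nr^2(1+\lambda/r^2)^{-k}\ge2^{-k}n\min\{r^2,r^{2k+2}\lambda^{-k}\}.
\end{equation}
Apply Lemma~\ref{quad} with $M=P(\bK)^k$ and $\Delta=n\sigma_k(\lambda)$. \qed

\subsection{Proof of Corollary \ref{corp} and Corollary \ref{core}}
Put $R_l=\sum_{i>l}\hmu_i$. For every $l\ge1$,
\begin{equation}\label{tails}
\hmu_{2l}\le R_l/l,\qquad n^2\sigma_2(\lambda)^2\le n^2\sigma_1(\lambda)^2\le l+R_l/\lambda .
\end{equation}
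The first $l$ terms of the Mercer expansion contribute a matrix of rank at most $l$ to $\bK$. So $R_l$ is at most the trace of the remainder, and $\E R_l\le\sum_{i>l}\mu_i$.

For PDK, $l=\lceil\lambda_n^{-1/(2m)}\rceil$ gives $\sigma_k(\lambda_n)=O_P(\lambda_n)$. The choice $l=\lceil T_n^*\rceil$ gives $\hmu_{2l}=O_P(l^2\lambda_n)$, and hence $s(\lambda_n)=O_P(T_n^*)$. For EDK, $l=\lceil CT_n^*\rceil$ gives $\E R_l\le1/n$, and the same two conclusions follow. Now use Theorem~\ref{power}. \qed

\subsection{Proof of Theorem \ref{grad}}\label{pfgrad}
\paragraph{Upper bounds.}
On $\cK_m$, \eqref{tails} gives $\sigma_1(\lambda)\lesssim n^{-1}\lambda^{-1/(4m)}$ for $\lambda\lesssim1$. For $\lambda_n\lesssim\lambda\lesssim1$, the squared radius of $\phi^{(1)}_\lambda$ is therefore at most a constant times
\begin{equation}\label{rate}
n^{-1/2}\lambda^{(4m-1)/(8m)}.
\end{equation}
If $t\ge3$, take $\lambda=\max\{\lfloor(t+1)/2\rfloor^{-2m-2},\lambda_n\}$. Then $T(\lambda)\le t$, and \eqref{rate} is of order $\Delta_n(t)$. For bounded $t$, Lemma~\ref{quad} with $M=I$ gives squared radius $Cn^{-1/2}$ without any product. On $\cK_{\beta,p}$ we have $R_l\le1/n$ for $l=\lceil CT_n^*\rceil$, and we take $\lambda=\lambda_n$.

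\paragraph{The statistical lower bound.}
We recall the standard argument. If $\theta$ is uniform on $\{\pm\sqrt{a/\nu}\}^\nu$, padded with zeros, the $\chi^2$-divergence of the law of $y$ from its null law is
\begin{equation}\label{floor}
\cosh(a/\nu)^\nu-1\le e^{a^2/(2\nu)}-1 .
\end{equation}
Thus TV $\le\omega$ for $a=c\sqrt\nu$. For PDK, take $\nu=\lceil n^{2/(4m+1)}\rceil$ and $\bK=\diag(\nu^{-2m}I_\nu,0)$. For EDK, take $\nu=\lfloor(\log n/(2\beta))^{1/p}\rfloor$ and $\bK=\diag(n^{-1/2}I_\nu,0)$. In both cases $\theta\in\cE(\bK)$ for small $c$, so every test has squared radius at least $c\lambda_n$. It remains to treat $t\le T_n^*$.

\paragraph{A hard block for PDK.}
This construction will be used again for Theorem~\ref{mv}. Let $c_1$ be a small constant, $\lambda_n\lesssim\lambda\le1$, and $k=\lambda^{-1/(2m)}$. Let the integers $J\ge1$ and $b\ge8/\omega$ satisfy
\begin{equation}\label{room}
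c_1kJ^{-1-1/m}\ge2b .
\end{equation}
Take the matrix $\Lambda_0$ and the prior of Lemma~\ref{moments} with
\[
n_j=\lfloor c_1kj^{-1-1/m}\rfloor\ \ (1\le j\le J),\qquad n_0\ge n/2,\qquad
\mu=c_2(\lambda\sqrt k/n)^{1/2},\qquad a=n\mu/2 .
\]
The rank of $\Lambda_0$ is $O(k)=o(n)$. Since $\sqrt k/n\lesssim\lambda$, we have $\mu\le\lambda/2$ for small $c_2$. Also $a\gtrsim n\lambda_n\to\infty$. The block has three properties.
\begin{enumerate}
\item[(i)] For each $x>0$, at most $Cc_1x^{-1/(2m)}$ eigenvalues are at least $x$. This follows from $x_j\le3\lambda j^2$ and $b+\sum_{i\ge j}n_i\le Cc_1kj^{-1/m}$.
\item[(ii)] With probability at least $1-8/b\ge1-\omega$, we have $a/2\le|\theta|^2\le2a$. Then $|\theta|^2/\mu\le n$, so $\theta$ lies in the ellipsoid. Moreover $|\theta|^2/n\ge\mu/4$, which has the order \eqref{rate}.
\item[(iii)] The laws of the moments in Lemma~\ref{moments} are within TV distance $\omega$ if $c_2$ is small. Indeed, $\sum_jj^{-3+1/m}<\infty$ because $m>1/2$. So the squared bound in that lemma is at most $C(n\mu^2+n^2\mu^4/(c_1\lambda^2k))\le C(c_2^2+c_2^4/c_1)$.
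\end{enumerate}

\paragraph{Lower bound in (a).}
Take $J=2t$, $b=\lceil8/\omega\rceil$ and $\lambda=ct^{-2m-2}$, with $c$ small enough for \eqref{room}. Choose $n_0$ so that $\Lambda_0$ has size $n$. Let $O$ be an independent Haar orthogonal matrix, $\bK=O\Lambda_0O^\top$ and $y=O\bar y$. By (i), $\bK\in\cK_m$.

Given $\bar y$, the law of $(y,\bK y,\dots,\bK^ty)$ depends only on its Gram matrix, that is, on $\bar y^\top\Lambda_0^l\bar y$ for $l\le2t$. By (iii), the rejection probabilities of a gradient test under the null and under the prior differ by at most $\omega$. By (ii), a test with squared radius $\mu/4$ on $\cK_m$ would make them differ by at least $1-\varepsilon-\omega-\alpha=4\omega$. Since $\mu\asymp\Delta_n(t)$, this proves (a).

\paragraph{Lower bound in (b).}
Let $1\le t=o(T_n^*)$. Keep $J$ and $b$, and take $n_j=2b$ for $j\ge1$ and $\lambda J^2=\exp\{-\beta(5bt)^p\}$. Then $\Lambda_0$ has rank at most $5bt$ and lies in $\cK_{\beta,p}$, and $\lambda=n^{-o(1)}$. With $\mu=n^{-2/3}$ and $a=n\mu/2$, the bound in Lemma~\ref{moments} tends to zero. The same argument gives $d^{\rm gr}_{n,t}(\cK_{\beta,p})^2\ge n^{-2/3}/4$. \qed

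\subsection{Proof of the upper bounds in Theorem \ref{mv}}
Let $2\le s\le n/2$, and let $\Omega$ be an $n\times2s$ standard Gaussian matrix. Let $\Pi$ and $\Pi'$ be the orthogonal projections on the ranges of $\bK\Omega$ and $\bK^{1/2}\Omega$. Put $\bK'=(I-\Pi)\bK(I-\Pi)$. Since $(I-\Pi)\bK^{1/2}\Pi'=0$, the range finder bound \cite[Theorem 10.6]{hmt} gives
\[
\E\|\bK'\|^{1/2}\le\E\|(I-\Pi')\bK^{1/2}\|
\le\Big(1+\sqrt{\tfrac{s}{s-1}}\Big)\hmu_{s+1}^{1/2}+e\sqrt{2R_s/s}.
\]
For PDK, take $s=\lfloor\min\{ct,T_n^*\}\rfloor$ and $\lambda=Cs^{-2m-2}$; if $s<2$, use $M=I$ as before. For EDK, take $s=\lceil CT_n^*\rceil$ and $\lambda=\lambda_n$. By Markov's inequality, $\|\bK'\|\le s^2\lambda$ with probability at least $1-\varepsilon/2$.

Use the Monte Carlo test of Lemma~\ref{quad} with $M=\Pi+I-F(\bK')$, where $F$ is given by \eqref{fejer}. It has size at most $\alpha$ and takes at most $(\lceil1/\alpha\rceil+3)s$ products. On the above event, \eqref{filter} applies to $1-F$ and $\bK'$, and interlacing gives $\|M\|_F^2\le2s+n^2\sigma_1(\lambda)^2$. This is $O(\lambda^{-1/(2m)})$ for PDK and $O(T_n^*)$ for EDK.

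If $\theta\in\cE(\bK)$, then $(I-\Pi)\theta\in\cE(\bK')$. One of $\Pi\theta$ and $(I-\Pi)\theta$ carries half of $|\theta|^2=nr^2$. So \eqref{signal} gives $\theta^\top M\theta\ge cn\min\{r^2,r^4/\lambda\}$. Lemma~\ref{quad} now yields the squared radii \eqref{rate} and $\lambda_n$, up to constants. \qed

\subsection{Proof of the lower bound in Theorem \ref{mv} (a)}
By the statistical lower bound, we may assume $(\log n)^{m+1}\le t\le T_n^*$. In particular, $\log n\ll t\ll\sqrt n$. Extend the test arbitrarily to all symmetric matrices. By Gram--Schmidt, we may assume that its queries are orthonormal.

The plan is to surround the block $\Lambda_0$ with larger eigenvalues, so that any test effectively applies only polynomials of degree $O(\log n)$ to this block.

\paragraph{Step 1: the random kernel matrix.}
Put
\[
N=10t,\quad b=3t,\quad\rho_0=\frac{\log n}{t},\quad\delta=n^{-2m-2},\quad
q=\lceil C_1\log n\rceil,\quad J=2q+4,
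\]
\[
L=c_3t^{-2m},\qquad\lambda=L\rho_0^2/(3J^2)\asymp t^{-2m-2}.
\]
The constants are chosen in the order $C_1,c_1,c_3,c_2$, with $C_1$ specified in Step 5. Since $\rho_0^{-1/m}\ge\log n$, we have $kJ^{-1-1/m}\ge c_3^{-1/(2m)}t(\log n)/J$. Thus \eqref{room} holds for small $c_3$, and Section~\ref{pfgrad} provides $\Lambda_0$ and a prior.

Take $\cU$ from Lemma~\ref{growth}, with $\gamma=\min\{1,1/m\}$. Call the numbers $u^2$, $u\in\cU$, the \emph{nodes}. Let $\Lambda_1$ be diagonal, with each node repeated $N$ times. Its size is $O(t^{1+1/m})=o(n)$. Choose $n_0$ so that
\[
\Lambda=\diag(\Lambda_1,\ L^{-1}\Lambda_0+\delta I)
\]
has size $n$. We call these the upper and lower blocks. Note that $0\prec\Lambda\preceq9I$, and that the lower block has norm at most $\rho_0^2/e$. Let $\bar y=\theta+\epsilon$, where $\theta$ is either zero or drawn from the prior on the lower block.

Let $W$ be the inverse Wishart matrix of Lemma~\ref{wishart}, and let $O$ be Haar orthogonal. Let $G$ be a GOE matrix, with off-diagonal variance one and diagonal variance two. Take these independent of each other and of $\bar y$, and set
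\[
K_0=\Lambda+\Lambda W\Lambda,\qquad
\bK=L\{OK_0O^\top+\delta(G+3\sqrt n\,I)\},\qquad y=O\bar y .
\]

Given $\eta>0$, property (i) and the node count in Lemma~\ref{growth} show that the $i$th eigenvalue of $L\Lambda$ is at most $\eta i^{-2m}$, once $c_1,c_3$ are small and $n$ is large. With probability $1-o(1)$, we have $\max_jW_{jj}\le2$ and $\|G\|\le3\sqrt n$. Then $(K_0)_{jj}\le19\Lambda_{jj}$. By Ky Fan's inequality, the eigenvalues of $LK_0$ after the first $l$ sum to at most $19\eta\sum_{j>l}j^{-2m}$. Taking $l=\lfloor i/2\rfloor$ bounds the $i$th by $C\eta i^{-2m}$. For small $\eta$, it follows that
\begin{equation}\label{inclass}
\bK\in\cK_m\quad\text{and}\quad\bK\succeq O\diag(0,\Lambda_0)O^\top\qquad\text{with probability }1-o(1).
\end{equation}

\paragraph{Step 2: reduction to inner products.}
Condition on $O,K_0,y$, the private randomness and the first $i-1$ answers. The compression of $G$ to the orthogonal complement of the earlier queries is still GOE. For the next query $v$, the projection of $\bK v/L$ on this complement is therefore distributed as the projection of
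\[
OK_0O^\top v+\delta g+\delta(\zeta+3\sqrt n)v,
\]
with fresh $g\sim N(0,I)$ and $\zeta\sim N(0,1)$. The rest of $\bK v$ is known from the earlier answers, by symmetry. So the test can be simulated from the noisy answers $OK_0O^\top v+\delta g$.

By Lemma~\ref{rotation}, its output has the same law as that of the following \emph{exact run}. Let $z_i,g_i$ be independent standard Gaussian vectors, $Y=[\bar y,z_1,\dots,z_t]$ and $\boldsymbol g=[g_1,\dots,g_t]$. The orthonormal queries $V=[v_i]$ and the answers $R=[r_i]$ satisfy
\begin{equation}\label{run}
V=YC_0+RB_0,\qquad r_i=K_0v_i+\delta g_i ,
\end{equation}
where $B_0$ is strictly upper triangular. The columns of the coefficient matrices $C_0,B_0$, and the output, are chosen from inner products of available vectors and from private randomness.

\paragraph{Step 3: the truncated run.}
Apply Lemma~\ref{wishart} to the vectors $\Lambda v_1,\dots,\Lambda v_t$, and use its notation. We have $\Lambda V=U\Gamma$ with $\Gamma$ upper triangular and invertible. Put $\widetilde V=V\Gamma^{-1}$, so that $\Lambda\widetilde V=U$. By \eqref{iw},
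\begin{equation}\label{answer}
K_0V=\big(\Lambda\widetilde VS+\Lambda^2\widetilde VD+\Lambda\Xi X^{-1}\big)S^{-1}\Gamma .
\end{equation}
All coefficient matrices here are upper triangular, so column $i$ of this formula is available at step $i$. Let $Z=[Y,\boldsymbol g,\Lambda\Xi]$. Equations \eqref{run} and \eqref{answer} represent each query and each answer, recursively, in the form $\sum_j\Lambda^jZa_j$ with $a_j\in\mathbb R^{3t+1}$.

The \emph{truncated run} follows the same rules with one change: in the lower block of each answer, the terms with $j>q$ are deleted. Thus $r_i=K_0v_i+\delta g_i-e_i$, where $e_i$ is supported on the lower block and is determined before $g_i$ is drawn. Lemma~\ref{wishart} and \eqref{answer} hold for this run too. From now on, all matrices refer to the truncated run.

Every coefficient in this run is determined by private randomness, the scalars $\tau_i,\chi_i$, and inner products among the columns of $Y,V,R,U,\Xi$. In the lower block, these columns are polynomials of degree at most $q+2$ in $\Lambda_0$, applied to $[Y,\boldsymbol g,\Xi]$. By induction, the output is a function of
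\begin{itemize}
\item the moments of order at most $J$ in Lemma~\ref{moments}, for the lower rows of $[Y,\boldsymbol g,\Xi]$;
\item the upper rows of this matrix, the scalars $\tau_i,\chi_i$, and the private randomness.
\end{itemize}
The second group is independent of the first, and has the same law under both hypotheses. By (iii), the two rejection probabilities of the truncated run differ by at most $\omega$.

\paragraph{Step 4: growth of the query polynomial.}
Put $B=S^{-1}\Gamma B_0\Gamma^{-1}$, which is strictly upper triangular, and define
\[
Q(x)=\{I-(xS+x^2D)B\}^{-1},\qquad
\Psi(x)=\Theta\,Q(x)=\sum_j\Psi_jx^j,\qquad
\Theta=\begin{pmatrix}C_0\Gamma^{-1}\\ \delta B_0\Gamma^{-1}\\ X^{-1}B\end{pmatrix}.
\]
These are matrix polynomials, and $\det Q\equiv1$. Substitute \eqref{answer} in \eqref{run}. Nothing is deleted in the upper block, so the rows belonging to a node $x$ satisfy $\widetilde V_x=Z_x\Psi(x)$. In the lower block, the same recursion holds for the representing polynomials modulo $x^{q+1}$. Hence $\widetilde V=\sum_{j\le q}\Lambda^jZ\Psi_j$ there.

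We work on the event that \eqref{good} holds, that $\|Z\|\le n$, and that $\sv_{\min}(Z_x)\ge cx\sqrt N$ at every node. Under either hypothesis it has probability at least $1-\omega-o(1)$. This follows from Lemma~\ref{wishart}, from $\E\|Z\|_F^2=o(n^2)$, and from \eqref{smin} with a union bound. Since $x\widetilde V_x=U_x$ and $\|U\|_F^2=t$, we obtain at each node
\begin{equation}\label{node}
\sqrt N\,\|\Psi(x)\|_F\le Cx^{-2}\sqrt t,\qquad\|BQ(x)\|_F\le Cx^{-2}\sqrt t .
\end{equation}
The second bound comes from the last block of $\Psi$.

For complex $z$, let
\[
\Phi(z)=\log\det\{I+N|z|^8\Psi(z)^*\Psi(z)\}.
\]
By the Cauchy--Binet formula, $e^\Phi$ is one plus a sum of squared moduli of polynomials. So $\Phi$ is nonnegative, continuous and subharmonic. Since $\det Q=1$, we also have $e^{\Phi}=\det\{(Q^{-1})^*Q^{-1}+N|z|^8\Theta^\top\Theta\}$, and hence $\Phi(z)\le8t\log|z|+O(1)$ as $z\to\infty$.

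Let $x$ be a node and $|z-x|\le Cx^4$. Then $\Psi(z)=\Psi(x)(I-A)^{-1}$, where
\[
A=(z-x)\{S+(z+x)D\}BQ(x)
\]
is strictly upper triangular. Consequently
\[
\Phi(z)=2\sum_{j=1}^t\log\sv_j\begin{pmatrix}I-A\\ \sqrt N z^4\Psi(x)\end{pmatrix}.
\]
Use \eqref{good}, \eqref{node}, the bound $\sv_j\le j^{-1/2}\|\cdot\|_F$, and Weyl's inequalities for singular values of sums and products. They give $\sv_j(A)\le Cx^2(t/j)^{3/2}$ and $\sv_j(\sqrt Nz^4\Psi(x))\le Cx^2(t/j)^{1/2}$. As $\log(1+w)\le\sqrt w$,
\[
\Phi(z)\le2\sum_{j=1}^t\log\{1+Cx^2(t/j)^{3/2}\}\le Cx\sum_{j=1}^t(t/j)^{3/4}\le Ctx .
\]
Lemma~\ref{growth} therefore applies to $z\mapsto\Phi(z^2)/(Ct)$. It shows that $\Phi\le Ct\rho_0=C\log n$ on the circle $|z|=\rho_0^2$. On that circle $\|\Psi(z)\|\le\rho_0^{-8}e^{\Phi(z)/2}\le n^C$, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|\Psi_j\|\le n^{C}\rho_0^{-2j}\qquad(j\ge0).
\end{equation}
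The constant $C$ does not depend on $C_1,c_1,c_2,c_3$.

\paragraph{Step 5: comparison of the two runs.}
By \eqref{answer}, the deleted terms $[e_1,\dots,e_t]$ are the lower rows of
\[
\big\{\Lambda^{q+1}Z(\Psi_qS+\Psi_{q-1}D)+\Lambda^{q+2}Z\Psi_qD\big\}S^{-1}\Gamma .
\]
Since $HS^{-1}\Gamma=W\Lambda V$, \eqref{good} gives $\|S^{-1}\Gamma\|\le9\tr W\le18n$. The lower block of $\Lambda$ has norm at most $\rho_0^2/e$. So \eqref{cauchy} gives $\max_i|e_i|\le n^Ce^{-q}$, which is at most $\delta/n$ for a large enough $C_1$.

Start both runs with the same $W$, $Y$ and private randomness. As long as their answers agree, the next answers have conditional laws $N(K_0v_i,\delta^2I)$ and $N(K_0v_i-e_i,\delta^2I)$. These are within TV distance $|e_i|/\delta$. Couple them maximally at each step. Under either hypothesis, the runs then differ with probability at most $t/n+\omega+o(1)$.

Together with Step 3, this shows that the two rejection probabilities of the original test differ by at most $3\omega+o(1)$. By (ii) and \eqref{inclass}, a test with squared radius $\mu/4$ on $\cK_m$ would make them differ by at least $4\omega-o(1)$. Hence $d^{\rm mv}_{n,t}(\cK_m)^2\ge\mu/4\asymp\Delta_n(t)$. \qed

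\subsection{Proof of the lower bound in Theorem \ref{mv} (b)}
The statistical lower bound covers $t\ge CT_n^*$, so let $t=o(T_n^*)$. Fix an integer $\kappa\ge2$, and put $N=\lfloor(\log n/(4\beta))^{1/p}\rfloor-1$ and $\nu=\kappa N$. The signal and the kernel matrix will be supported on the first $\nu$ coordinates, so we may take the queries orthonormal in $\mathbb R^\nu$.

Let $A=XX^\top$, where $X$ is a $\nu\times N$ standard Gaussian matrix. Under the null, set $\theta=0$ and $E=0$. Under the alternative, draw $\theta$ as in \eqref{floor} with $a=c\sqrt\nu$, and set $E=n^{-1/2}\theta\theta^\top/a$. Let $\bK=n^{-1/4}(A+E)/(10\nu)$. With probability $1-o(1)$ we have $\|A\|\le9\nu$. Then $\bK\in\cK_{\beta,p}$, because its rank is at most $N+1$ and its norm is at most $n^{-1/4}$. Also $\theta\in\cE(\bK)$ for large $n$.

For a fixed orthogonal matrix $[V,V_\perp]$ whose block $V$ has $t$ columns, the pair $(A_1,A_2)=(V^\top AV,V_\perp^\top AV)$ has density proportional to
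\begin{equation}\label{dens}
(\det A_1)^{(N-\nu-1)/2}\exp\{-\tfrac12\tr A_1-\tfrac12\tr(A_2A_1^{-1}A_2^\top)\}.
\end{equation}
The Cholesky pivots of $A_1$ are $\chi^2_{N-i+1}$, $i\le t$, each independent of the earlier answers. Fix $(\theta,y)$ and the private randomness. Each query is then determined by the earlier answers, so the conditional density of each answer is the same as for fixed queries. Hence the statement about pivots remains valid. For the same reason, the likelihood ratio of the transcripts for $A+E$ and $A$ is the ratio of \eqref{dens} at $(A_1-V^\top EV,A_2-V_\perp^\top EV)$ and at $(A_1,A_2)$.

With probability $1-o(1)$ all pivots exceed $N/4$. Then
\[
\|A_1^{-1}\|\le\|A_1\|^{t-1}/\det A_1\le(36\kappa)^t=n^{o(1)},
\]
because $p\ge1$ implies $t=o(\log n)$. Since $\|E\|\le n^{-1/2}$ and $\nu=n^{o(1)}$, the likelihood ratio tends to one in probability, uniformly in $(\theta,y)$ and the private randomness. Replacing $A+E$ by $A$ therefore changes the rejection probability by $o(1)$.

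After this replacement the test is a randomized function of $y$, and \eqref{floor} applies. Thus $d^{\rm mv}_{n,t}(\cK_{\beta,p})^2\ge c\sqrt\kappa\,\lambda_n$ for large $n$, with $c$ independent of $\kappa$. As $\kappa$ is arbitrary, the claim follows. \qed

\subsection{Some auxiliary lemmas}\label{aux}
We use the following consequence of \cite[Proposition 10.4]{hmt}. If $Z$ is a $\nu\times b$ standard Gaussian matrix with $\nu\ge2b\ge10$, then
\begin{equation}\label{smin}
\mathrm P\{\sv_{\min}(Z)\le\sqrt\nu/(2ew)\}\le w^{-\nu/2}\qquad(w\ge1).
\end{equation}
In particular, $\E\,\sv_{\min}(Z)^{-4}\le C\nu^{-2}$.

\begin{Lemma}[Quadratic tests]\label{quad}
Let $M$ be symmetric, and let $\xi,\xi_1,\xi_2,\dots$ be independent $N(0,I)$ vectors. Consider the test that rejects when $y^\top My$ exceeds the $(1-\alpha)$-quantile of $\xi^\top M\xi$, and the Monte Carlo test that rejects when it exceeds $\max_{j\le\lceil1/\alpha\rceil}\xi_j^\top M\xi_j$. Both have size at most $\alpha$. If $M\succeq0$, $\|M\|_F\le\Delta$ and $\theta^\top M\theta\ge C\Delta>0$, both have power at least $1-\varepsilon/2$.
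\end{Lemma}
\begin{proof}
The size bound for the second test follows from exchangeability. By Chebyshev's inequality, both thresholds are at most $\tr M+C'\Delta$ with probability at least $1-\varepsilon/4$. Put $a=\theta^\top M\theta$. The statistic has mean $\tr M+a$ and variance $2\|M\|_F^2+4|M\theta|^2\le2\Delta^2+4\Delta a$. Apply Chebyshev's inequality again.
\end{proof}

\begin{Lemma}[Indistinguishable moments]\label{moments}
Let $J\ge1$, $b\ge5$, $a\ge1$, $0<\mu\le\lambda/2$, and $x_j=\lambda J^2\sin^2(j\pi/(2J))$ for $0\le j\le J$. Let
\[
\Lambda_0=\diag(x_0I_{n_0},\dots,x_JI_{n_J},\mu I_b),\qquad n_j\ge2b.
\]
Let $\bar y=\theta+\epsilon$ with $\epsilon\sim N(0,I)$, where either $\theta=0$, or $\theta\sim N(0,(a/b)I_b)$ on the last block and is zero elsewhere. Let $Z$ have $b$ standard Gaussian columns, independent of $\bar y$. The two laws of $\big([\bar y,Z]^\top\Lambda_0^l[\bar y,Z]\big)_{0\le l\le J}$ have TV distance at most
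\[
Ca\Big(\frac1{n_0}+\frac{\mu^2}{\lambda^2}\sum_{j=1}^J\frac1{j^4n_j}\Big)^{1/2},
\]
where $C$ is absolute.
\end{Lemma}
\begin{proof}
Let $\ell_j$ be the value at $\mu$ of the $j$th Lagrange polynomial for the points $x_0,\dots,x_J$. Then $\mu^l=\sum_j\ell_jx_j^l$ for $l\le J$, and $\ell_0=\prod_{j\ge1}(1-\mu/x_j)\in[0,1]$. The barycentric weights of these Chebyshev points are $(-1)^j$, halved at the endpoints. Since $x_j\ge\lambda j^2$, this gives $|\ell_j|\le2\mu/(x_j-\mu)\le4\mu/(\lambda j^2)$ for $j\ge1$. In particular $\sum_j\ell_j^2\le6$. Put $\kappa=\sum_j\ell_j^2/n_j$, so that $b\kappa\le3$. It suffices to prove the bound $Ca\sqrt\kappa$.

Index the row blocks by $0,\dots,J$ and $*$. Put
\[
\eta_j=(Z_j^\top Z_j)^{-1/2}Z_j^\top\epsilon_j,\qquad
w_j=|\epsilon_j|^2-|\eta_j|^2,\qquad
A_j=\ell_j(Z_j^\top Z_j)^{-1/2}Z_*^\top .
\]
The variables $\eta_j\sim N(0,I_b)$ and $w_j\sim\chi^2_{n_j-b}$ are independent of each other and of $Z$. By \eqref{smin} and $\E\|Z_*\|^4\le Cb^2$, we have $\E\|A_j\|^4\le C\ell_j^4b^2/n_j^2$. By the interpolation identity, the moments are functions of $Z$ and
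\begin{equation}\label{suff}
\eta_j+A_j\bar y_*,\qquad w_j+|\eta_j|^2+\ell_j|\bar y_*|^2\qquad(0\le j\le J).
\end{equation}
Define a third law by substituting $\eta_j+A_j\theta$ for $\eta_j$ and $\epsilon_*$ for $\bar y_*$ in \eqref{suff}, with $\theta\sim N(0,(a/b)I_b)$. We compare it with the other two.

Let $A$ be the $A_j$ stacked vertically. Given $Z$, the third law is obtained from the null law by changing the covariance of $(\eta_j)$ from $I$ to $I+(a/b)AA^\top$. By Pinsker's inequality, their distance is at most
\[
(a/b)\E\|A^\top A\|_F\le ab^{-1/2}\sum_j\E\|A_j\|^2\le Ca\sqrt b\,\kappa\le Ca\sqrt\kappa .
\]
The third law and the alternative have the same first entries in \eqref{suff}. Their second entries differ by
\[
\Delta_j=\ell_j(2\epsilon_*^\top\theta+|\theta|^2)-2\eta_j^\top A_j\theta-|A_j\theta|^2,
\qquad\E\Delta_j^2\le Ca^2\ell_j^2 .
\]
Condition on everything except $(w_j)$. The Fisher information of $w_j$ for a location shift is $I_j=1/\{2(n_j-b-4)\}\le5/n_j$. Integrating the derivative of the product density along the shift bounds the TV distance by $(\sum_jI_j\Delta_j^2)^{1/2}$. The expectation of this bound is at most $Ca\sqrt\kappa$.
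\end{proof}

\begin{Lemma}[Rotation invariance]\label{rotation}
Let $O$ be Haar orthogonal and independent of $(K_0,\bar y)$, and let $2t+1<n$. Suppose that an algorithm receives $O\bar y$ and makes $t$ orthonormal queries $v$, each answered by $OK_0O^\top v+\delta g$ with fresh $g\sim N(0,I)$. Then its output has the law of the output of a run \eqref{run}. In that run, $v_i$ is a linear combination of $\bar y,z_1,\dots,z_i,r_1,\dots,r_{i-1}$, chosen from their Gram matrix and private randomness, and the output is chosen from the final Gram matrix and private randomness. These rules do not depend on the law of $(K_0,\bar y)$.
\end{Lemma}
\begin{proof}
Keep two lists: the vectors seen or queried by the algorithm, and their images under $O^\top$. By induction, given both lists and $K_0$, the matrix $O$ is uniform among orthogonal matrices that map the second list to the first.

The component of a new query in the span of the first list has a known image. If there is an orthogonal component, the direction of its image is uniform on the unit sphere orthogonal to the second list. It can be generated by projecting and normalizing $z_i$.

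Conversely, consider a new vector $\bar y$ or $r_i$ in the second list. Its component in the current span, and the length of the rest, are determined by inner products. The direction of the rest in the first list is uniform on the unit sphere orthogonal to that list, and can be generated privately. Both updates preserve the induction hypothesis. The lists have equal Gram matrices whatever the answers are, so the $v_i$ are orthonormal.
\end{proof}

\begin{Lemma}[Adaptive products with an inverse Wishart matrix]\label{wishart}
Let $NW^{-1}$ be an $n\times n$ standard Wishart matrix with $n+N$ degrees of freedom. Suppose that $W$ is applied successively to $t<n$ linearly independent vectors. Each may depend on the earlier products, on the variables constructed below at earlier steps, and on randomness independent of $W$. Let $u_1,\dots,u_t$ be their Gram--Schmidt orthogonalization in the inner product defined by $W$, scaled so that $|u_i|=1$.

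At step $i$ one can construct $\xi_i\sim N(0,I_n)$ and $\chi_i,\tau_i>0$, independent of each other and of the past, such that $\chi_i^2$ and $N/\tau_i$ are chi-square with $N+2i$ and $N+2i-1$ degrees of freedom, and the following holds. With $U=[u_i]$, $\Xi=[\xi_i]$, $X=\diag(\chi_i)$ and $D=\diag(1-u_i^\top\xi_i/\chi_i)$,
\begin{equation}\label{iw}
H:=UD+\Xi X^{-1}=WUS,\qquad S=\diag(\tau_i)^{-1}U^\top H,
\end{equation}
and $S$ is upper triangular and invertible. If $N=10t$ and $\log n\ll t\ll\sqrt n$, then with probability at least $1-\omega-o(1)$,
\begin{equation}\label{good}
\max_jW_{jj}\le2,\quad\|X\|\le2\sqrt N,\quad\|D\|\le2,\quad\sv_{\min}(H)\ge1,\quad\sv_j(S)\le Ct/j\ \ (j\le t).
\end{equation}
\end{Lemma}
\begin{proof}
A standard inverse Wishart matrix $A$ of size $k$ with $\nu$ degrees of freedom has density proportional to $(\det A)^{-(\nu+k+1)/2}e^{-\tr A^{-1}/2}$. Write
\[
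A=\tau\binom1w\binom1w^{\!\top}+\diag(0,A'),\qquad
A''=(I+ww^\top)^{-1/2}A'(I+ww^\top)^{-1/2}.
\]
Then $A''$ is the compression of $A$ to the orthogonal complement of its first column, in an orthonormal basis. Moreover $\tr A^{-1}=1/\tau+\tr(A'')^{-1}$, $\det A=\tau(1+|w|^2)\det A''$, and the Jacobian is $\tau^{k-1}(1+|w|^2)^{k/2}$. So $(\tau,w,A'')$ has density proportional to
\[
\tau^{-(\nu-k+3)/2}e^{-1/(2\tau)}\cdot(1+|w|^2)^{-(\nu+1)/2}\cdot(\det A'')^{-(\nu+k+1)/2}e^{-\tr(A'')^{-1}/2}.
\]
The three variables are thus independent. The variable $1/\tau$ is $\chi^2_{\nu-k+1}$. The vector $w$ is a standard Gaussian divided by the square root of an independent $\chi^2_{\nu-k+2}$. The matrix $A''$ is standard inverse Wishart with $\nu+1$ degrees of freedom.

Let $P_i$ project on the orthogonal complement of $Wu_1,\dots,Wu_{i-1}$. Its range contains $u_i$. Apply the above inductively to the compression of $W/N$ to this range, with $k=n-i+1$ and $\nu=n+N+i-1$. We get
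\[
P_iWu_i=\tau_iP_ih_i,\qquad h_i=u_i+(I-u_iu_i^\top)\xi_i/\chi_i,\qquad\tau_i=u_i^\top Wu_i .
\]
Here $(\xi_i,\chi_i)$ is drawn from its conditional law given $w$, using independent randomness, so it carries no information on the next compression. Hence $H=[h_i]=WUS$ for an invertible upper triangular $S$. The formula for $S$ follows from $U^\top WU=\diag(\tau_i)$. In particular, $u_i$ is determined by orthogonality to $h_1,\dots,h_{i-1}$.

Each $N/W_{jj}$ is $\chi^2_{N+1}$. Gaussian and chi-square tail bounds show that, with probability $1-o(1)$, all of $W_{jj}$, $\tau_i$ and $\chi_i^2/N$ lie in $[1/2,2]$, that $|u_i^\top\xi_i|\le\chi_i$, and that $|P_ih_i|\ge c\sqrt{n/N}$. The numbers $|P_ih_i|$ form the diagonal of the triangular factor in the QR decomposition of $H$. Its off-diagonal part has squared Frobenius norm $\sum_i|(I-P_i)\xi_i|^2/\chi_i^2$, whose mean is at most $t^2/N=o(n/N)$. So $\sv_{\min}(H)\ge1$ with probability $1-o(1)$.

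Finally, write $U^\top H=T+E$, where $T$ is the upper triangular part of $U^\top U$, including its unit diagonal. The only nonzero entries of $E$ are $u_j^\top(I-u_iu_i^\top)\xi_i/\chi_i$ for $j<i$. Thus $\E\|E\|_F^2\le t^2/N\le t$, and $\|E\|_F^2\le t/\omega$ with probability at least $1-\omega$. Since $T+T^\top\succeq0$, for every $r>0$,
\[
\det(I+r^2T^\top T)\le\det(I+rT)^2=(1+r)^{2t}.
\]
Taking $r=j/t$ gives $\sv_j(T)\le et/j$, a case of the classical weak-type bound for triangular truncation \cite{gk}. Weyl's inequality now bounds $\sv_j(S)$.
\end{proof}

\begin{Lemma}[Growth near the origin]\label{growth}
Let $0<\gamma\le1$ and $0<\rho_0\le1$. There is a finite set $\cU\subset[-3,3]\setminus\{0\}$, with
\[
\#\{u\in\cU:|u|\ge w\}\le C\max\{w,\rho_0\}^{-\gamma}\qquad(w\ge0),
\]
that has the following property. Let $v\ge0$ be continuous and subharmonic on $\mathbb C$, with $v(z)\le\log|z|+O(1)$ at infinity. If $v(z)\le u^2$ whenever $u\in\cU$ and $|z-u|\le|u|^7$, then $v(z)\le C\rho_0$ for $|z|\le\rho_0$. The constant $C$ depends only on $\gamma$.
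\end{Lemma}
\begin{proof}
For each $\rho\in\{1,1/2,1/4,\dots\}$ with $\rho\ge\rho_0$, put $s=c\rho^{1+\gamma}$ and include $s(\mathbb Z+\frac12)\cap[-3\rho,3\rho]$ in $\cU$. The count follows by summing a geometric series. Write $M(R)=\max_{|z|\le R}v(z)$ and $\gamma'=\gamma/2$.

Fix $\rho$ and put $\zeta=(s/2)^7\le s/4$. Outside the discs of radius $\zeta$ centered on $s(\mathbb Z+\frac12)$, the function
\[
h(z)=\frac s\pi\log\Big(\frac s\zeta\,\Big|\cos\frac{\pi z}s\Big|\Big)
\]
is harmonic and at least $|\operatorname{Im}z|$. To see the inequality, use $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$ with $|a|\le\pi/2$. This gives $|\sin(a+ib)|\ge2|a+ib|/\pi$, which suffices for $|b|\le1/2$. For $|b|\ge1/2$, use $\sinh|b|\ge e^{|b|}/4$.

For real $x$ with $|x|\le\rho$, compare $v$ with the harmonic function
\[
9\rho^2+M(2\rho)\big\{\rho^{-2}\operatorname{Re}\big((z-x)^2\big)+2\rho^{-1}h(z)\big\}
\]
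on the disc $|z-x|\le\rho$ with the small discs removed. The term in braces is at least one on the outer circle. It is nonnegative on the small circles, and $v\le9\rho^2$ on the small discs. The maximum principle gives
\begin{equation}\label{local}
v(x)\le9\rho^2+\frac{2s}{\pi\rho}\log\frac s\zeta\cdot M(2\rho)\le9\rho^2+c'\rho^{\gamma'}M(2\rho),
\end{equation}
where $c'\to0$ as $c\to0$, uniformly in $\rho$. Comparison with the Green function of $[-1,1]$ gives $M(2)\le\max_{[-1,1]}v+\log5$. Together with \eqref{local} for $\rho=1$, this shows that $M(2)\le C$.

For $z=iRe^{i\varphi}$ with $|\varphi|\le\pi/2$, put
\[
g(z)=g(\bar z)=R\cos\varphi-\tfrac12R^{1+\gamma'}\cos\big((1+\gamma')\varphi\big).
\]
This function is harmonic off the real axis, and $0<g(z)\le2|z|$ for $0<|z|\le2$. On the real axis it equals $\frac12\sin(\pi\gamma'/2)|x|^{1+\gamma'}$. Let $A=\max_{|z|\le2}v(z)/(g(z)+\rho_0)$.

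For $x\in[-1,1]$, take the smallest dyadic $\rho\ge\max\{|x|,\rho_0\}$. Then $M(2\rho)\le5A\rho$ and $\rho^2\le\rho^{1+\gamma'}\le C(g(x)+\rho_0)$. For small $c$, \eqref{local} therefore gives
\[
v\le(C+A/2)(g+\rho_0)
\]
on $[-1,1]$. The same inequality holds for $1\le|z|\le2$, because $M(2)\le C$. By the maximum principle it holds in both halves of the unit disc. Hence $A\le2C$, and $M(\rho_0)\le3A\rho_0$.
\end{proof}

\end{document}
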